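\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraic thickness and quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrstock, Dru\c tu and Mosher asked whether the order of algebraic thickness is a quasi-isometry invariant. We show that, among algebraically thick groups, it is not even a commensurability invariant: a single group with seven generators and seven relators has, for every $n\ge 1$, a subgroup of index $2n-1$ which is algebraically thick of order exactly $n$. We also consider a weaker, commensurability invariant notion of thickness with respect to cosets of subgroups, and prove that it is not preserved by quasi-isometries of finitely generated groups.
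\end{abstract}

\maketitle

\section{Introduction}

Thickness was introduced by Behrstock, Dru\c tu and Mosher \cite{BDM} as an obstruction to relative hyperbolicity. It is defined inductively. A group is thick of order zero if it is \textit{unconstricted}, which means that one of its asymptotic cones has no cut point. Roughly speaking, a space is thick of order at most $n+1$ if it is a network of subspaces of order at most $n$, in which neighbours have unbounded coarse intersection. Both thickness and its order are invariant under quasi-isometries.

For groups, thickness is usually verified through a stronger property called \textit{algebraic thickness}. Here the network consists of finitely many undistorted subgroups which generate a subgroup of finite index (see Definition \ref{algthick}). In the theory of relative hyperbolicity there is no gap between the metric and the algebraic notion: by a theorem of Dru\c tu \cite{Dru}, a group which is asymptotically tree-graded with respect to subsets is hyperbolic relative to subgroups. The corresponding questions for thickness were raised in \cite[Section 7]{BDM}, see in particular Questions 7.5 and 7.7 there. Is algebraic thickness a quasi-isometry invariant? Is its order a quasi-isometry invariant, and does it agree with the order of thickness?

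The first question was answered by an example of Sisto, recorded in \cite[Section 4]{BD}. His group is thick of order one and quasi-isometric to an algebraically thick group, but it is not algebraically thick of any order. Levcovitz \cite{Lev} found, for each $n>1$, a right-angled Coxeter group which is thick of order $n$ and algebraically thick of a larger order. Neither statement compares the orders of two quasi-isometric groups which are both algebraically thick. Our first result shows that these orders can be any two positive integers.

\begin{thm}\label{mainthm}
Let $\Gamma$ be the group with generators $a,b,r,s,t_1,t_2,t_3$ and relators
\[
[t_1,s],\quad [t_1,a],\quad [t_2,a],\quad [t_2,b],\quad [t_3,b],\quad [t_3,r],\quad [ar^{-1},bs^{-1}].
\]
For every $n\ge 1$, there is a subgroup $\Gamma_n$ of index $2n-1$ in $\Gamma$ which is algebraically thick of order exactly $n$.
\end{thm}

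The group $\Gamma_1=\Gamma$ is algebraically thick of order one, hence thick of order one \cite[Section 7]{BDM}. So are all groups quasi-isometric to it, and we obtain the following.

\begin{cor}
The order of algebraic thickness is not a commensurability invariant of finitely presented algebraically thick groups. It takes every positive value on groups which are thick of order one, and so is not bounded by any function of the order of thickness.
\end{cor}

\begin{rem}
Theorem \ref{mainthm} is insensitive to the usual variations of the definition. It remains true if distorted subgroups are allowed in networks, and also for the strong algebraic thickness of \cite{BD}. See Remark \ref{strong}.
\end{rem}

In Sisto's example the unconstricted subgroups generate a subgroup of infinite index. The lower bound in Theorem \ref{mainthm} iterates this obstruction. Each additional order lets a network absorb one more subgroup $\Z^2$ from either end of a long chain.

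Both arguments depend on the requirement that a network generate a subgroup of finite index. One may therefore hope to recover quasi-isometry invariance by dropping it, and asking only that the \textit{cosets} of the subgroups form a network. We call the resulting property \textit{coset-thickness} (see Definition \ref{cosetthick}). It follows from algebraic thickness and is a commensurability invariant. A closely related notion for group pairs is studied by Abbott and Mart\'inez-Pedroza \cite{AMP}, who prove that in order one it is preserved by quasi-isometries of pairs. Our second result says that coset-thickness is not preserved by arbitrary quasi-isometries.

\begin{thm}\label{mainthm2}
There exist bi-Lipschitz equivalent finitely generated groups $G$ and $G'$ such that

(1). $G$ is algebraically thick of order one, and

(2). $G'$ is not coset-thick.

\noindent In particular, no group commensurable with $G'$ is algebraically thick.
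\end{thm}

\begin{rem}
Unlike Theorem \ref{mainthm}, this result uses the requirement that the subgroups in a network be undistorted. The construction involves amalgams over infinitely generated subgroups, and we do not know whether there are finitely presented examples.
\end{rem}

The paper is organized as follows. Section 2 contains the definitions and a lemma on actions of unconstricted groups on trees. In Section 3 we describe the unconstricted subgroups of $\Gamma$ and prove Theorem \ref{mainthm}. In Section 4 we construct $G$ and $G'$ from two central extensions of a wreath product and prove Theorem \ref{mainthm2}.

\section{Preliminaries}

\subsection{Networks of subgroups}

Finitely generated groups carry word metrics, and $|g|$ denotes word length. A subgroup is \textit{undistorted} if it is finitely generated and its inclusion is a quasi-isometric embedding. Such a subgroup is also undistorted in every finitely generated intermediate subgroup.

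Unconstricted groups are finitely generated by definition. As in \cite{BDM}, a one-point space is considered to have a cut point. Thus finite groups, virtually cyclic groups and free groups are not unconstricted. A direct product of two infinite finitely generated groups is unconstricted, since its cones are products of two unbounded geodesic spaces.

We say that a non-empty collection of subgroups is \textit{linked} if any two members are joined by a finite sequence of members in which consecutive terms have infinite intersection.

\begin{defn}\label{algthick}\cite[Definition 7.3]{BDM}
A finitely generated group is \textit{algebraically thick of order at most $0$} if it is unconstricted. It is \textit{algebraically thick of order at most $n+1$} if it has a finite linked collection of undistorted subgroups, each algebraically thick of order at most $n$, whose union generates a subgroup of finite index. The \textit{order} is the least possible $n$.
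\end{defn}

Two left cosets $gH$ and $g'H'$ have unbounded coarse intersection exactly when $gHg^{-1}\cap g'H'g'^{-1}$ is infinite. This explains the following terminology.

\begin{defn}\label{cosetthick}
The class of \textit{coset-thick} groups is the smallest class of finitely generated groups with the following two properties. It contains the unconstricted groups. It contains every finitely generated group having finitely many undistorted subgroups in the class whose conjugates form a linked collection.
\end{defn}

Note that algebraically thick groups and coset-thick groups are infinite.

\begin{lem}\label{commens}
Coset-thickness is a commensurability invariant. Every algebraically thick group is coset-thick.
\end{lem}

\begin{proof}
Let $K_1$ have finite index in $K$. If $K_1$ is coset-thick, then so is $K$, because the conjugates of $K_1$ are linked. For the converse we use induction on the definition. If $K$ is unconstricted, so is $K_1$. Otherwise, intersect with $K_1$ all conjugates of the given subgroups of $K$. This gives a linked collection of undistorted subgroups, consisting of finitely many $K_1$-conjugacy classes, and its members are coset-thick by induction.

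For the second statement, let $\mathcal H$ be a linked collection generating $K_1$. If $h$ belongs to a member of $\mathcal H$, then $\mathcal H$ and $h\mathcal Hh^{-1}$ have that member in common. Hence the union of all $K_1$-conjugates of $\mathcal H$ is linked. The statement follows by induction on the order.
\end{proof}

\subsection{Actions on trees}

All trees are simplicial, and all actions are without inversions. We refer to \cite{Serre} for Bass--Serre theory. A \textit{star of groups} is a tree of groups in which one vertex, the \textit{centre}, is adjacent to all the others, the \textit{leaves}. We use the same term for its fundamental group. Vertices of the Bass--Serre tree are called \textit{central vertices} and \textit{leaf vertices} accordingly.

The next lemma is a combination of known results.

\begin{lem}\label{tree}
Let an unconstricted group $H$ act on a tree $T$. Then every segment of the axis of a hyperbolic element of $H$ has infinite pointwise stabilizer in $H$. In particular, if every line in $T$ contains a segment with finite pointwise stabilizer, then $H$ fixes a vertex.
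\end{lem}

\begin{proof}
A hyperbolic element whose axis contains a segment with finite pointwise stabilizer is a WPD element \cite[Corollary 4.3]{MO}. A group with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem 1.2]{Osin}. All asymptotic cones of a finitely generated acylindrically hyperbolic group have cut points \cite{Sisto}. This proves the first statement. The second follows, since a finitely generated group acting without hyperbolic elements fixes a vertex \cite{Serre}.
\end{proof}

\section{Orders of finite index subgroups}

\subsection{Unconstricted subgroups of $\Gamma$}

Put $x=ar^{-1}$ and $y=bs^{-1}$, so that $a=xr$ and $b=ys$. Then
\[
L=\gen{a,b,r,s\mid [x,y]}=F*\gen r*\gen s,\qquad\text{where } F=\gen{x,y}\cong\Z^2 .
\]
Consider the subgroups
\[
E_1=\gen{s,a},\qquad E_2=\gen{a,b},\qquad E_3=\gen{b,r}.
\]
Each $E_l$ is free of rank two, and $L=F*E_l$. Hence $F$ and $E_l$ are malnormal in $L$, and $F$ meets every conjugate of $E_l$ trivially.

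The group $\Gamma$ is the star of groups with centre $L$, leaves $M_l=E_l\times\gen{t_l}$ and edge groups $E_l$. Let $T$ be its Bass--Serre tree, and $v$ the vertex with stabilizer $L$. A non-trivial element of $F$ fixes no edge at $v$, so its fixed set is $\{v\}$. It follows that $F$ is malnormal in $\Gamma$. We call the conjugates of $F$ in $\Gamma$ \textit{tori}.

Let $\pi:\Gamma\to L$ be the retraction killing $t_1,t_2,t_3$. An element $g\in\Gamma$ is \textit{ordinary} if $\pi(g)$ is conjugate in $L$ into some $E_l$.

\begin{lem}\label{unconstricted}
Let $H<\Gamma$ be unconstricted.

(1). If $H$ meets a torus non-trivially, then $H$ is contained in that torus.

(2). If $H$ is not contained in a torus, then the ordinary elements of $H$ generate a subgroup of index at most two.
\end{lem}

\begin{proof}
(1). After conjugating, we have $1\ne f\in H\cap F$. Suppose that some $h\in H$ moves $v$. The fixed sets of $f$ and $f'=hfh^{-1}$ are $\{v\}$ and $\{hv\}$. So $ff'$ is hyperbolic, and its axis contains $[hv,v]\cup[v,fhv]$. In particular the axis contains two distinct edges $e$ and $fe$ at $v$. Their stabilizers intersect trivially, because each $E_l$ is malnormal in $L$. This contradicts Lemma \ref{tree}.

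Therefore $H<L$. By Lemma \ref{tree}, $H$ fixes a vertex in the tree of the free product $F*E_1$. Since $f\in H$, we get $H<F$.

(2). Suppose first that $H$ fixes a vertex of $T$. If it were a central vertex, then as above $H$ would be conjugate into $F$ or into the free group $E_1$, and both are excluded. So $H$ is conjugate into some $M_l$, and all its elements are ordinary.

Otherwise $H$ has hyperbolic elements. Let $h$ be one of them, $e$ an edge of its axis, and $S$ the stabilizer of $e$ in $\Gamma$. By Lemma \ref{tree}, $S\cap hSh^{-1}\neq 1$. The map $\pi$ sends $S$ isomorphically onto a conjugate of some $E_l$, which is malnormal in $L$. Hence $\pi(h)\in\pi(S)$, and $h$ is ordinary.

It remains to recall that the hyperbolic elements generate a subgroup of index at most two. If $g\in H$ does not exchange the two ends of the axis of $h$, then $gh^k$ is hyperbolic for some $k\in\Z$, so $g$ belongs to this subgroup. A product of two elements exchanging these ends does not exchange them.
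\end{proof}

\subsection{Undistorted subgroups}

Since $L$ is a limit group, its finitely generated subgroups are virtual retracts by a theorem of Wilton \cite{Wil}. In particular they are undistorted in $L$. We need the following extension of this fact to $\Gamma$.

\begin{lem}\label{undistorted}
Let $U<L$ be finitely generated. Let $g_1,\dots,g_k\in L$ and $l_1,\dots,l_k\in\{1,2,3\}$, where $k\ge0$, and assume that $U$ contains a finite index subgroup of $g_jE_{l_j}g_j^{-1}$ for every $j$. Then
\[
H=\gen{U,\ g_1t_{l_1}g_1^{-1},\ \dots,\ g_kt_{l_k}g_k^{-1}}
\]
is undistorted in $\Gamma$.
\end{lem}

\begin{proof}
The presentation shows that $\Gamma=K\rtimes L$, where $K=\ker\pi$ is free with one basis element $gt_lg^{-1}$ for each coset $gE_l$ in $L/E_1\sqcup L/E_2\sqcup L/E_3$. Let $\mathcal C$ be the set of cosets $ug_jE_{l_j}$ with $u\in U$, and $K_{\mathcal C}$ the corresponding free factor of $K$. Then $H=K_{\mathcal C}\rtimes U$. By assumption, there is $R$ such that all cosets in $\mathcal C$ lie in the $R$-neighbourhood of $U$ in $L$.

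Let $w$ be a word of length $\ell$ representing $h\in H$. The \textit{position} of a letter $t_l^{\pm1}$ of $w$ is the image $p\in L$ under $\pi$ of the prefix preceding it. The $K$-component of $h$ is the product, in order, of the elements $pt_l^{\pm1}p^{-1}$. Delete from $w$ the letters $t_l^{\pm1}$ for which $pE_l\notin\mathcal C$. This applies the retraction $K\to K_{\mathcal C}$ to the $K$-component, so the new word still represents $h$.

Write the position of each remaining letter $t_l^{\pm1}$ as $ud$, with $u\in U$ and $|d|\le R$. Then $dt_ld^{-1}\in H$, and only finitely many such elements can occur. Thus $h$ is a product of at most $\ell$ elements $dt_l^{\pm1}d^{-1}$ and of elements of $U$ whose lengths in $L$ add up to at most $(2R+1)\ell$. Since $U$ is undistorted in $L$, the lemma follows.
\end{proof}

\subsection{The subgroups $\Gamma_n$}

Fix $n\ge1$ and put $m=2n-1$. Consider the permutations
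\[
\rho=(2\;3)(4\;5)\cdots(m-1\;\;m),\qquad \sigma=(1\;2)(3\;4)\cdots(m-2\;\;m-1)
\]
of $\{1,\dots,m\}$. Note that $\rho$ fixes $1$ and $\sigma$ fixes $m$. Let $\Gamma$ act on this set on the right, with $a,r$ acting as $\rho$, with $b,s$ acting as $\sigma$, and with $t_1,t_2,t_3$ acting trivially. The action is transitive and factors through $\pi$. We define $\Gamma_n$ to be the stabilizer of $1$. It has index $2n-1$. Since $F$ acts trivially, $\Gamma_n$ contains all tori.

\begin{prop}\label{upper}
The group $\Gamma_n$ is algebraically thick of order at most $n$.
\end{prop}

\begin{proof}
Let $p_1=1$, and let $p_{i+1}=p_is$ for odd $i$ and $p_{i+1}=p_ir$ for even $i$. Then $1\cdot p_i=i$ for $1\le i\le m$. We write
\[
x_i=p_ixp_i^{-1},\quad y_i=p_iyp_i^{-1},\quad F_i=\gen{x_i,y_i},\quad M_{i,l}=\Gamma_n\cap p_iM_lp_i^{-1}.
\]
The group $M_{i,l}$ is the direct product of $\gen{p_it_lp_i^{-1}}$ with a finite index subgroup of $p_iE_lp_i^{-1}$. So all $M_{i,l}$ and $F_i$ are unconstricted. Let $H_1$ be generated by all the $M_{i,l}$, and set
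\[
H_{j+1}=\gen{H_j,F_j,F_{m+1-j}},\qquad 1\le j<n.
\]
By Lemma \ref{undistorted}, the subgroups $M_{i,l}$, $F_i$ and $H_j$ are undistorted in $\Gamma$.

We have $p_ia^2p_i^{-1}\in M_{i,1}\cap M_{i,2}$ and $p_ib^2p_i^{-1}\in M_{i,2}\cap M_{i,3}$. Moreover, $M_{i,1}=M_{i+1,1}$ for odd $i<m$, and $M_{i,3}=M_{i+1,3}$ for even $i$. Hence the subgroups $M_{i,l}$ are linked, and $H_1$ has order at most $1$.

Since $a,r$ fix $1$ and $b,s$ fix $m$, the group $H_1$ contains $x_1$ and $y_m$. Conjugating the identities $b^2=y\,(sys^{-1})\,s^2$ and $a^2=x\,(rxr^{-1})\,r^2$ by $p_i$, we also obtain
\begin{equation}\label{neighbours}
y_iy_{i+1}\in H_1\ \text{ for odd } i<m,\qquad x_ix_{i+1}\in H_1\ \text{ for even } i<m.
\end{equation}
It follows that $H_j$ has infinite intersection with both $F_j$ and $F_{m+1-j}$. So the three subgroups defining $H_{j+1}$ are linked. By induction, $H_j$ has order at most $j$ for all $j\le n$.

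We finally check that $H_n=\Gamma_n$. The group $H_n$ contains $F_i$ for $i\ne n$. It contains $F_n$ by (\ref{neighbours}) if $n>1$, and because $x_1,y_m\in H_1$ if $n=1$. By Schreier's lemma, $\Gamma_n$ is generated by the elements $p_i\,g\,p_{i\cdot g}^{-1}$ with $g\in\{x,y,r,s,t_1,t_2,t_3\}$. Such an element lies in $F_i$ if $g\in\{x,y\}$, and in one of the groups $M_{i,l}$ otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

To bound the order from below we use homomorphisms $\Gamma_n\to\Z$. The \textit{type} of a torus $gFg^{-1}$ is the number $i=1\cdot g$. It is well defined because $F$ is its own normalizer and acts trivially. The \textit{depth} of the torus is $\min\{i,m+1-i\}$.

\begin{lem}\label{characters}
There are homomorphisms $\chi_1,\dots,\chi_{m-1}:\Gamma_n\to\Z$ with the following properties.

(1). Each $\chi_k$ vanishes on the ordinary elements of $\Gamma_n$.

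(2). If $k\notin\{i-1,i\}$, then $\chi_k$ vanishes on every torus of type $i$.

(3). If $1<i<m$, then $(\chi_{i-1},\chi_i)$ is injective on every torus of type $i$.
\end{lem}

\begin{proof}
Fix $k$. If $k$ is even, put $\alpha_k=1$ and $\alpha_{k+1}=-1$. If $k$ is odd, put $\beta_k=1$ and $\beta_{k+1}=-1$. Let all other $\alpha_i,\beta_i$ be zero. Then
\begin{equation}\label{antisym}
\alpha_i+\alpha_{i\rho}=0,\qquad\beta_i+\beta_{i\sigma}=0\qquad(1\le i\le m).
\end{equation}
As $L=F*\gen r*\gen s$ and $F$ acts trivially, there is a unique map $c:\{1,\dots,m\}\times L\to\Z$ satisfying $c(i,gh)=c(i,g)+c(i\cdot g,h)$ and
\[
c(i,x)=\alpha_i,\qquad c(i,y)=\beta_i,\qquad c(i,r)=c(i,s)=0.
\]
Define $\chi_k(g)=c(1,\pi(g))$ for $g\in\Gamma_n$. This is a homomorphism. If $g\in\Gamma$, and $h\in L$ fixes $i=1\cdot g$, then
\begin{equation}\label{conj}
\chi_k(ghg^{-1})=c(i,h).
\end{equation}
Taking $h\in F$, we obtain (2) and (3).

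Next observe that $c(i,a)=\alpha_i$ and $c(i,b)=\beta_i$. One of the two generators of $E_l$ acts as $\rho$ and the other as $\sigma$. Each pair $\{i,i+1\}$ is exchanged by exactly one of them, and these pairs are the edges of a path. So by (\ref{antisym}) there is a function $\psi_l$ on $\{1,\dots,m\}$ such that $c(i,h)=\psi_l(i\cdot h)-\psi_l(i)$ for both generators $h$, and hence for all $h\in E_l$. In particular $c(i,h)=0$ whenever $h\in E_l$ fixes $i$. Together with (\ref{conj}), this proves (1).
\end{proof}

For $1\le j<n$, put
\[
N_j=\ker\chi_j\cap\ker\chi_{j+1}\cap\dots\cap\ker\chi_{m-j}.
\]
These subgroups increase with $j$, and the quotients $\Gamma_n/N_j$ are torsion-free. By Lemma \ref{characters}, $N_j$ contains the tori of depth less than $j$, and meets the tori of depth greater than $j$ trivially. By Lemmas \ref{unconstricted}(2) and \ref{characters}(1), every unconstricted subgroup of $\Gamma_n$ lies in a torus or in $N_1$.

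\begin{prop}\label{lower}
Let $1\le j<n$, and let $H<\Gamma_n$ be algebraically thick of order at most $j$. Then $H$ is contained in a torus or in $N_j$.
\end{prop}

\begin{proof}
We argue by induction on $j$. Let $\mathcal H$ be a linked collection of subgroups of order at most $j-1$ which generates a finite index subgroup of $H$. Every member of $\mathcal H$ lies in a torus or in $N_j$. This was just observed for $j=1$, and holds by induction for $j>1$.

\textit{Case 1.} No member of $\mathcal H$ lies in a torus of depth at least $j$. Then all members lie in $N_j$. As $\Gamma_n/N_j$ is torsion-free, we get $H<N_j$.

\textit{Case 2.} Some member lies in a torus $F'$ of depth at least $j$. We claim that any $H'\in\mathcal H$ meeting $F'$ non-trivially is contained in $F'$. For $j=1$ this is Lemma \ref{unconstricted}(1). For $j>1$, we have $F'\cap N_{j-1}=1$, so $H'$ is not contained in $N_{j-1}$. By induction $H'$ lies in a torus, which equals $F'$ by malnormality.

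Since $\mathcal H$ is linked, the claim shows that all its members lie in $F'$. Thus $F'$ contains a finite index subgroup of the infinite group $H$. By malnormality again, $H<F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{upper}, the order of $\Gamma_n$ is at most $n$. The group $\Gamma_n$ contains $F$ properly. So it lies in no torus, and it is not unconstricted by Lemma \ref{unconstricted}(1). This settles the case $n=1$. If $n>1$, then $N_{n-1}\ne\Gamma_n$, since $N_{n-1}$ meets the tori of type $n$ trivially. By Proposition \ref{lower}, the order of $\Gamma_n$ is greater than $n-1$.
\end{proof}

\begin{rem}\label{strong}
Undistortedness plays no role in Proposition \ref{lower}. On the other hand, the groups $M_{i,l}$ and $F_i$ in Proposition \ref{upper} have no cut points in any asymptotic cone. The intersections used there to link distinct subgroups are finitely generated: each is a subgroup of $\Z^2$ or an intersection of two finitely generated subgroups of the limit group $L$, which has the Howson property \cite{Dah}. So our networks are tight in the sense of \cite{BD}, and $\Gamma_n$ is also strongly algebraically thick of order exactly $n$.
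\end{rem}

\section{Thickness with respect to cosets}

The source of the quasi-isometry in Theorem \ref{mainthm2} is the observation of Gersten \cite{Ger} that a central extension with bounded cocycle is quasi-isometric to a direct product. We shall distort the centre in a larger group. A complement to the centre in the direct product stays undistorted, whereas the twisted extension has no such complement.

\subsection{Two central extensions}

Let $\Sigma$ be the fundamental group of a closed orientable surface of genus two, and
\[
1\to\gen z\to\widetilde\Sigma\to\Sigma\to1
\]
the central extension given by its unit tangent bundle. We use two classical facts. The extension does not split over any finite index subgroup of $\Sigma$. It has a set-theoretic section $g\mapsto\tilde g$, with $\tilde1=1$, whose cocycle is bounded.

Let $\Lambda=\bigoplus_\Sigma\Z/2$, with $\Sigma$ acting by left translation, and put
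\[
Q=\Lambda\rtimes\Sigma,\qquad A=\gen z\times Q,\qquad A'=\Lambda\rtimes\widetilde\Sigma .
\]
These groups are finitely generated. Both $A$ and $A'$ contain $P=\gen z\times\Lambda$ as a normal subgroup with quotient $\Sigma$.

\begin{lem}\label{bilip}
There is a bi-Lipschitz bijection $f:A\to A'$ such that $f(1)=1$ and $f(up)=f(u)p$ for all $u\in A$ and $p\in P$. In particular, $\gen z$ is undistorted in $A'$.
\end{lem}

\begin{proof}
Define $f(z^k\lambda g)=z^k\lambda\tilde g$. In the coordinates $(k,\lambda,g)$, right multiplication by an element of $P$ is given by the same formula in both groups. Right multiplications by a generator of $\Sigma$ and by its lift differ only by a bounded change of $k$.
\end{proof}

The following is a special case of the linear divergence of wreath products \cite{Iss}. We include the short argument.

\begin{lem}\label{wreath}
The group $Q$ is unconstricted.
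\end{lem}

\begin{proof}
Let $u,u'\in Q$ have lengths between $\ell$ and $R$. It suffices to join them by a path of length $O(R)$ outside the ball of radius $\ell/4-O(1)$ about $1$.

Write $u=\lambda g$, and think of $\lambda$ as a configuration of lamps and of $g$ as the position of the lamplighter. We first move the lamplighter to a position of length $R+1$. If $|g|\ge\ell/4$, we do this along a geodesic ray from $1$ in $\Sigma$ passing uniformly close to $g$. If $|g|<\ell/4$, then $|\lambda g'|\ge\max\{|g'|,\,3\ell/4-|g'|\}>\ell/4$ for all $g'\in\Sigma$, and any geodesic will do. Now switch on the lamp at the new position. Do the same for $u'$. The two resulting elements are joined by a path of length $O(R)$ along which at least one of these two distant lamps is always on. Such a path avoids the ball of radius $R$.
\end{proof}

We next choose a subgroup of $\Lambda$ along which copies of $Q$ will be linked.

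\begin{lem}\label{sparse}
There is a decomposition $\Lambda=D\times\Lambda_0$, with $D$ infinite, such that the following hold.

(1). $D\cap uDu^{-1}$ is finite for every $u\in A'\setminus P$.

(2). If $H<A'$ is finitely generated and $H\cap\gen z=1$, then $H\cap uDu^{-1}$ is finite for every $u\in A'$.
\end{lem}

\begin{proof}
Enumerate the elements $g_1,g_2,\dots$ of $\Sigma$, and the right cosets $C_1,C_2,\dots$ of all its finitely generated subgroups of infinite index. By Neumann's lemma \cite{Neu}, a group is not covered by finitely many cosets of subgroups of infinite index. So we can choose distinct elements $\omega_1,\omega_2,\dots$ such that
\[
\omega_k\notin C_1\cup\dots\cup C_k\cup\{g_i^{\pm1}\omega_j: i\le k,\ j<k\}.
\]
The set $\Omega=\{\omega_k\}$ has finite intersection with each $C_i$, and with $g\Omega$ for each $g\ne1$. Let $D$ and $\Lambda_0$ consist of the elements of $\Lambda$ supported on $\Omega$ and on its complement. If $u\in A'$ maps to $g\in\Sigma$, then $uDu^{-1}$ consists of the elements supported on $g\Omega$. This gives (1).

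Let $H$ be as in (2), and $\bar H$ its image in $\Sigma$. If $z^k\lambda\in H$ with $\lambda\in\Lambda$, then $z^{2k}\in H$, and so $k=0$. Thus the image of $H$ in $\widetilde\Sigma$ meets $\gen z$ trivially. The extension therefore splits over $\bar H$, and $\bar H$ has infinite index. As $H$ is finitely generated, there is a finite set $S\subset\Sigma$ such that all elements of $H\cap\Lambda$ are supported on $\bar HS$. The set $g^{-1}\bar HS$ is a finite union of right cosets of $g^{-1}\bar Hg$. Hence $\bar HS\cap g\Omega$ is finite, which gives (2).
\end{proof}

\subsection{Distorting the centre}

A finite family of subgroups $K_i<K$ is \textit{malnormal} if $K_i\cap gK_jg^{-1}\ne1$ implies that $i=j$ and $g\in K_i$.

\begin{lem}\label{distorter}
There is a group $B$, generated by four elements $z_1,\dots,z_4$ of infinite order, such that

(1). $B$ has no unconstricted subgroup,

(2). the subgroups $\gen{z_i}$ form a malnormal family, and

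(3). each $\gen{z_i}$ is distorted in $B$.
\end{lem}

\begin{proof}
Given integers $d_k,e_k\ge2$, consider in the free group on $z_1,z_2$ the words
\[
w_k=z_1^{d_k}(z_2z_1)^kz_2^{e_k},\qquad u_k=(z_2^kz_1)\,w_k\,(z_2^kz_1)^{-1},\qquad k\ge1 .
\]
Let $\Theta$ be the following labelled graph. Take a ray of $z_2$-edges. At its $k$-th vertex attach an outgoing $z_1$-edge, and at the end of this edge attach a loop labelled $w_k$. The graph $\Theta$ is folded in the sense of Stallings \cite{Sta}. So the $u_k$ freely generate a subgroup $E$.

Exactly one path in $\Theta$ is labelled $\mu_k=z_1^2(z_2z_1)^kz_2^2$, and it lies in the $k$-th loop. Suppose that a non-trivial cyclically reduced word $w$ labels a closed path. Then $w^2$ contains some $\mu_k^{\pm1}$. Hence $w$ is not a power of $z_1$ or $z_2$, and $w$ labels only one closed path. This means that $E$ is malnormal and meets all conjugates of $\gen{z_1}$ and $\gen{z_2}$ trivially.

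Define $u_k'$ in the same way in the free group on $z_3,z_4$, using exponents $d_k',e_k'$. For each $k$ let one of $d_k,e_k,d'_k,e'_k$ be $2^k$ and the other three be $2$, so that each of the four choices occurs infinitely often. Let
\[
B=\gen{z_1,z_2,z_3,z_4\mid u_k=u_k',\ k\ge1}.
\]
This is an amalgam of two free groups over a subgroup malnormal in both. Segments of length two in its Bass--Serre tree have trivial stabilizers, so (1) follows from Lemma \ref{tree}. A non-trivial power of $z_i$ fixes exactly one vertex, so (2) reduces to the same statement for a basis of a free group. Finally, the relations show that $z_i^{2^k}$ has length $O(k)$ for infinitely many $k$, which gives (3).
\end{proof}

Let $B_0$ be the star of groups with centre $B$, four leaves $\gen{z_i}\times\Lambda_0$ and edge groups $\gen{z_i}$. Put $N=D\times B_0$. Let $P_i<N$ be the product of $D$ with the $i$-th leaf group of $B_0$. We identify $P_i$ with $P=\gen z\times D\times\Lambda_0$, sending $z_i$ to $z$. Note that $P_1,\dots,P_4$ generate $N$.

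\begin{lem}\label{centre}
The group $N$ has no unconstricted subgroup. The stabilizers in $N$ of any two distinct elements of $\bigsqcup_iN/P_i$ intersect in $D$.
\end{lem}

\begin{proof}
Consider the Bass--Serre tree of $B_0$. By Lemma \ref{distorter}(2), two distinct edges at a central vertex have trivially intersecting stabilizers. A path between two distinct leaf vertices contains such a pair of edges, and this proves the second statement.

Every line also contains such a pair. So an unconstricted subgroup of $B_0$ would fix a vertex, by Lemma \ref{tree}. This is impossible, by Lemma \ref{distorter}(1) and because finitely generated subgroups of the leaf groups are virtually cyclic. As $D$ is locally finite, a finitely generated subgroup of $N$ has a finite index subgroup in $B_0$. The first statement follows.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm2}}

Let $G$ be the star of groups with centre $N$ and four leaves $A_1,\dots,A_4$, where $A_i$ is a copy of $A$ attached along $P_i=P$. Define $G'$ in the same way, with copies $A'_i$ of $A'$. Both groups are generated by their leaf groups. We equip them with the unions of fixed finite generating sets of the leaf groups.

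The theorem is contained in the following three propositions.

\begin{prop}\label{qi}
The groups $G$ and $G'$ are bi-Lipschitz equivalent.
\end{prop}

\begin{proof}
Choose sets of left coset representatives $R_i$ for $N/P_i$ and $S_i$ for $A_i/P_i$, all containing $1$. By Lemma \ref{bilip}, $f(S_i)$ is such a set for $A_i'/P_i$. Every element of $G$ has a unique normal form
\[
g=r_1s_1\cdots r_ks_k\,h,\qquad r_j\in R_{i_j},\quad s_j\in S_{i_j}\setminus\{1\},\quad h\in N,
\]
where $r_j\ne1$ whenever $j>1$ and $i_j=i_{j-1}$. The same holds in $G'$. Hence
\[
\Phi(g)=r_1f(s_1)\cdots r_kf(s_k)\,h
\]
defines a bijection $G\to G'$.

Each left coset of $A_i$ has a representative $g_0=r_1s_1\cdots s_{k-1}r_k$ such that $g_0s$ is a normal form for all $s\in S_i\setminus\{1\}$. Since $f(sp)=f(s)p$ for $p\in P_i$, we have $\Phi(g_0u)=\Phi(g_0)f(u)$ for all $u\in A_i$. So $\Phi$ maps the left cosets of $A_i$ onto those of $A'_i$ by copies of $f$. Every edge of either Cayley graph lies in one of these cosets. Therefore $\Phi$ and $\Phi^{-1}$ are Lipschitz.
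\end{proof}

\begin{prop}\label{Gthick}
The group $G$ is algebraically thick of order at most one.
\end{prop}

\begin{proof}
Let $\eta:Q\to\Z$ be an epimorphism vanishing on $\Lambda$. In $A_i$ consider the copy $Q_i$ of $Q$, and the subgroup $Q_i^*=\{z_i^{\eta(q)}q:q\in Q_i\}$. Together they generate $A_i$. So these eight subgroups generate $G$. They are linked, since they all contain the infinite group $D$. They are isomorphic to $Q$, and hence unconstricted by Lemma \ref{wreath}.

The four projections $A_i\to Q$ extend to a homomorphism $G\to Q$ which kills $B$. It restricts to an isomorphism on each of the eight subgroups. Thus each of them is a retract of $G$, and is undistorted.
\end{proof}

\begin{prop}\label{notthick}
Every undistorted coset-thick subgroup of $G'$ fixes a leaf vertex of the Bass--Serre tree $T'$ of $G'$.
\end{prop}

\begin{proof}
We begin with two observations.

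First, every line in $T'$ contains a segment with finite stabilizer. Indeed, it contains a segment of length four whose midpoint is a leaf vertex. After translating, the midpoint has stabilizer $A_i'$, and the two adjacent edges are the cosets $P_i$ and $uP_i$ with $u\in A_i'\setminus P_i$. By Lemma \ref{centre}, the two halves of the segment have stabilizers $D$ and $uDu^{-1}$. Their intersection is finite by Lemma \ref{sparse}(1).

Second, suppose that an undistorted subgroup $H<G'$ fixes a leaf vertex $v$. We claim that
\begin{equation}\label{isolated}
\text{no infinite subgroup of $H$ fixes a leaf vertex other than $v$.}
\end{equation}
We may assume that the stabilizer of $v$ is $A'_i$. A non-trivial subgroup of $\gen{z_i}$ is undistorted in $A_i'$ by Lemma \ref{bilip}, and distorted in $G'$ by Lemma \ref{distorter}(3). If it were contained in $H$, it would be undistorted in $H$ and hence in $G'$. So $H\cap\gen{z_i}=1$. By Lemma \ref{centre}, the common stabilizer of $v$ and another leaf vertex lies in $uDu^{-1}$ for some $u\in A_i'$. Now (\ref{isolated}) follows from Lemma \ref{sparse}(2).

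We prove the proposition by induction on Definition \ref{cosetthick}. An unconstricted subgroup fixes a vertex, by the first observation and Lemma \ref{tree}. It is a leaf vertex by Lemma \ref{centre}.

Next let $H<G'$ be undistorted, and let $\mathcal H$ be the linked collection of subgroups of $H$ given by Definition \ref{cosetthick}. It is invariant under conjugation in $H$. Its members are infinite and undistorted in $G'$. By induction each of them fixes a leaf vertex. By (\ref{isolated}) this vertex is unique, and it is the same for two members with infinite intersection. As $\mathcal H$ is linked, all members determine the same leaf vertex. As $\mathcal H$ is invariant under conjugation, $H$ fixes this vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
The group $G'$ fixes no vertex of $T'$, so it is not coset-thick by Proposition \ref{notthick}. In particular it is not unconstricted, and by Proposition \ref{qi} neither is $G$. Hence $G$ is algebraically thick of order exactly one, by Proposition \ref{Gthick}. The last statement of the theorem follows from Lemma \ref{commens}.
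\end{proof}

\end{document}
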